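\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\one}{\mathbf 1}
\newcommand{\E}{\mathbb E}
\newcommand{\RR}{\mathbb R}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title{Efficiency of asset markets with private information\\ at every scale of returns}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A market of privately informed traders becomes efficient once it has enough traders relative to the number $\Omega$ of states of the world. Berg, Marsili, Rustichini and Zecchina located this transition by the replica method, for returns whose fluctuations vanish as $\Omega^{-1/2}$. We determine the critical number of traders, with proof and up to a factor $1+o(1)$, for all non-constant returns that stay inside a fixed band between zero and twice their mean. One variational formula covers the whole range, in which the critical number goes from linear to exponential in $\Omega$. Beyond the linear regime, and for non-lattice returns, that number is $\sqrt{\pi/2}\,\Omega\,s\,e^{I-1}$, with an explicit entropy $I$ and variance $s^2$. The same result holds for the number of random vertices of a cube whose symmetric convex hull captures a given point, where earlier bounds left open a factor of order $\Omega$.
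\end{abstract}

\section{Introduction}

A market is strongly efficient when its prices already contain what its participants privately know. Each trader knows little, so efficiency can only be a collective achievement, and one would like to know how many traders it takes.

Berg, Marsili, Rustichini and Zecchina \cite{BMRZ} posed this question in a market of the Shapley--Shubik type \cite{SS} with $N$ traders and $\Omega$ states of nature. They predicted that competitive prices equal returns exactly when $\alpha=\Omega/N$ is below a critical value. Their calculation uses the replica method and takes Gaussian returns with fluctuations of order $N^{-1/2}$. Later work added dynamics \cite{DG} and uninformed traders \cite{CM}, again with the methods of physics and with $N$ proportional to $\Omega$.

That scaling makes the asset riskless in the limit. Here we drop it. Our first result is that the transition is sharp for an arbitrary vector of returns within a fixed band, with a variational formula for its location. Our second result evaluates the formula. At one end it gives the phase boundary of \cite{BMRZ}. At the other end, for an asset of fixed volatility, exponentially many traders are needed, and we find their number together with its constant prefactor.

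Efficiency turns out to mean that a random polyhedral cone contains a given point, and much is known about such events. When $N$ is proportional to $\Omega$, thresholds for Gaussian data can be computed exactly \cite{Gardner,ALMT,Stojnic}, and universality theorems transfer many of them to other distributions \cite{OT,MS,MRSS,KS}. The phase boundary of \cite{BMRZ} is within reach of those methods, and we regard its proof as a check on our formula. The formula itself has the shape of the one found by Cand\`es and Sur \cite{CS} for the separability of Gaussian data. For Gaussian points there are also exact expressions for all $N$ \cite{KZ}.

Signals are binary, however, and when $N/\Omega$ diverges the relevant events are large deviations, which need not be universal. To our knowledge only coarser results exist there. Dyer, F\"uredi and McDiarmid \cite{DFM} found the threshold for random vertices of the cube up to a factor $e^{o(\Omega)}$. For random linear programs with a delocalized objective, Bakhshi, Ostrowski and Tikhomirov \cite{BOT} and Abdalla, Vershynin and Zou \cite{AVZ} determine in effect the leading term of $\log(N/\Omega)$. Hayakawa, Lyons and Oberhauser \cite{HLO} show that the median number of samples needed to capture a point of half-space depth $D$ lies between $1/(2D)$ and $(3\Omega+1)/D$, and recent work \cite{Pafis} inherits this gap. For the cube we reduce the uncertainty to a factor $1+o(1)$.

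The proof combines exponential tilting \cite{DFM,BR}, Gordon's inequality \cite{Gordon,TOH} and the free energy comparison of Montanari and Saeed \cite{MS}. The new difficulty is that the traders who matter are selected by a rare event, which destroys the independence of their signals across states. Exponentially many other traders must be controlled at the same time.

\section{The model}

\subsection*{Asset, returns, and signals}

We use the market of \cite{BMRZ}. There are $\Omega$ equally likely states, and one unit of the asset pays $R^\omega>0$ in state $\omega$. Trader $i$ observes only a signal $k_i^\omega\in\{-1,+1\}$. The vectors $k_1,k_2,\dots$ are independent and uniform on $\{-1,+1\}^\Omega$.

A bar denotes the average over states, $|\cdot|$ the Euclidean norm, $\one$ the vector of ones, and $y_+=\max(y,0)$. Throughout, $k$ is a uniform signal vector and $g$ is an independent standard Gaussian variable.

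\subsection*{The market and its competitive equilibrium}

Trader $i$ spends $z_i^m\ge0$ on seeing the signal $m$. With $N$ traders and $N$ units for sale, the vector of clearing prices is
\[
p=\frac1{2N}\sum_{i=1}^N\big[z_i^+(\one+k_i)+z_i^-(\one-k_i)\big].
\]
The possible prices thus form the convex cone $\C_N$ generated by the vectors $\one\pm k_i$, $i\le N$. In a competitive equilibrium no trader gains by changing an investment at the given prices:
\[
(\one+mk_i)\cdot(R/p-\one)\le0,\qquad\text{with equality if }z_i^m>0.
\]
As in \cite{EG}, these are the optimality conditions for a concave program, here the maximization of $\sum_\omega(R^\omega\log p^\omega-p^\omega)$ over $\C_N$. The objective is strictly concave in $p$, with unconstrained maximum at $p=R$. The equilibrium price is therefore unique, and it equals $R$ if and only if $R\in\C_N$. No linearization is involved. The cones increase with $N$, so the market is efficient exactly when $N$ is at least
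\[
N^*=\min\{N: R\in\C_N\}.
\]

\subsection*{Large markets}

Fix $\delta\in(0,1)$. We call $R$ \emph{admissible} if it is not constant and
\[
\delta\le R^\omega/\overline R\le2-\delta\qquad\text{for all }\omega .
\]
Random returns that are independent of the signals are covered by conditioning. We let $\Omega\to\infty$, and write $a\simeq b$ if $a/b\to1$, in probability where appropriate. The total size of the fluctuations is
\[
L=|R/\overline R-\one| .
\]
In \cite{BMRZ}, $L^2\to\alpha\sigma^2$. For an asset of fixed volatility, $L^2$ is of order $\Omega$.

Let $\lambda$ be the unique solution in $(0,2/\max_\omega R^\omega)$ of
\begin{equation}\label{lam}
\sum_\omega R^\omega\artanh(\lambda R^\omega-1)=0 .
\end{equation}
With $\iota(y)=\frac12[(1+y)\log(1+y)+(1-y)\log(1-y)]$, put
\begin{equation}\label{defs}
x=\lambda R-\one,\quad\theta^\omega=\artanh x^\omega,\quad I=\sum_\omega\iota(x^\omega),\quad s^2=\sum_\omega(\theta^\omega)^2\big(1-(x^\omega)^2\big).
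\end{equation}
Thus $I$ is the least entropy cost of biasing the signals so that the mean of $\one+k$ is proportional to $R$.

\section{Results}

\subsection*{The transition to efficient markets}

Define
\begin{equation}\label{ac}
\alpha_c(R)=2\min_{u\cdot R=0}\E\big(g+u\cdot(\one+k)\big)_+^2 .
\end{equation}
One may read $u\in\RR^\Omega$ as a pattern of mispricing, and $u\cdot(\one+k)$ as the profit it offers to a random trader.

\begin{theorem}\label{T1}
For every $\eps>0$, uniformly over admissible $R$,
\[
\mathrm{Prob}\left\{\left|\frac{N^*\alpha_c(R)}{\Omega}-1\right|>\eps\right\}\longrightarrow0\qquad\text{as }\Omega\to\infty .
\]
\end{theorem}

The proofs are in the appendix, and the main steps are as follows. The market is inefficient when some pattern $u$ offers a profit to nobody. The relevant patterns lie within a bounded distance of a multiple of $\theta$. Only the \emph{marginal} traders, for whom one of $\theta\cdot(\one\pm k_i)$ is bounded, constrain such a pattern appreciably, and near the transition there are of order $\Omega$ of them. We show that their signals, although dependent across states, behave as Gaussian vectors outside $o(\Omega)$ directions. Gordon's inequality then yields (\ref{ac}). A weighted norm inequality turns approximate statements about the marginal traders into exact statements about all traders.

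\subsection*{From small to large fluctuations}

Let $\psi(\tau)=\E(|g|-\tau)_+^2$.

\begin{theorem}\label{T2}
Consider a sequence of admissible returns with $\Omega\to\infty$.
\begin{enumerate}
\item[(a)] The quantity $\alpha_c(R)(1+s)e^{I}$ stays bounded away from $0$ and $\infty$, and $L^2/4\le I\le L^2$.
\item[(b)] If $\max_\omega|R^\omega/\overline R-1|\to0$ and $L\to L_0\in(0,\infty)$, then
\[
\alpha_c(R)\to\min_{0\le\tau<L_0}\frac{\psi(\tau)}{1-\tau^2/L_0^2}.
\]
\item[(c)] Suppose that $L\to\infty$ and that, for all fixed $0<a<b$,
\begin{equation}\label{NL}
\frac1{\log s}\min_{a\le t\le b}\sum_\omega\sin^2(t\theta^\omega)\to\infty .
\end{equation}
Then
\begin{equation}\label{main}
N^*\simeq\sqrt{\frac\pi2}\;\Omega\,s\,e^{I-1}\simeq\frac{\Omega}{2e\,\mathrm{Prob}\{\theta\cdot(\one+k)\ge0\}} .
\end{equation}
Given $L\to\infty$, condition (\ref{NL}) holds if $\max_\omega|R^\omega/\overline R-1|\to0$. It also holds if the empirical distribution of $R^\omega/\overline R$ converges to a law without atoms.
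\end{enumerate}
\end{theorem}

In the setting of \cite{BMRZ}, part (b) applies with $L_0^2=\alpha\sigma^2$. After rearranging, it says that the market is efficient for $\alpha$ below, and inefficient for $\alpha$ above,
\[
\min_{\tau\ge0}\big[\psi(\tau)+\tau^2/\sigma^2\big]=\mathrm{erfc}(\tau_c/\sqrt2),\qquad\text{where }\tau_c=\sigma^2\E(|g|-\tau_c)_+ .
\]
This is the replica prediction.\footnote{In the appendix of \cite{BMRZ}, $\sigma^2\psi_r$ should be read as $\sigma^2\psi_r^2$, as the endpoint $1+2\sigma^2/\pi$ given there requires.}

Part (c) covers, for example, independent returns that are uniform on any fixed interval $[a,b]$ with $0<a<b$. Then $I$ is proportional to $\Omega$. A group of $O(\log\Omega)$ traders could identify the state by pooling their signals, yet the market needs exponentially many to price the asset correctly. The second form of (\ref{main}) has a simple meaning. Efficiency sets in when the expected number of traders who could profit from the mispricing $\theta$ reaches $\Omega/e$. This constant does not depend on the distribution of returns.

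\subsection*{Random polytopes}

The same proof answers the geometric question of \cite{DFM,HLO} for symmetric hulls of random vertices of the cube.

\begin{theorem}\label{T3}
Let $x\in\RR^\Omega$ satisfy $\|x\|_\infty\le1-\delta$ and $|x|\ge\delta$. Let $N^*(x)$ be the least $N$ with $x\in\mathrm{conv}\{\pm k_1,\dots,\pm k_N\}$. Then, uniformly in $x$,
\[
N^*(x)\simeq\frac{\Omega}{2\min_{u\in\RR^\Omega}\E(g+u\cdot(k-x))_+^2}.
\]
If $\theta,I,s$ are defined from $x$ as in (\ref{defs}), $|x|\to\infty$ and (\ref{NL}) holds, then $N^*(x)\simeq\sqrt{\pi/2}\,\Omega\,s\,e^{I-1}$.
\end{theorem}

\section{Conclusions}

The sudden onset of efficiency found in \cite{BMRZ} persists at every scale of admissible returns. Its location depends strongly on that scale. A number of traders proportional to the number of states suffices only when the relative volatility is $O(\Omega^{-1/2})$. In general the critical number is of order $\Omega(1+s)e^I$, and (\ref{ac}) gives the constant.

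We have treated exact efficiency of the competitive equilibrium. The size of the mispricing below the threshold, the width of the critical window and the Nash equilibrium are not addressed. Neither are returns outside the admissible band, for which some of the biased signals may become almost deterministic.

\appendix
\section{Appendix: the probabilistic analysis}

Write $d=\Omega$ and normalize $\overline R=1$. It suffices to argue along an arbitrary sequence of admissible returns, and we may pass to subsequences. Except in Section \ref{small}, we assume that $L$ is bounded away from zero and that $s$ either is bounded or tends to infinity. Positive constants $c,C$ do not depend on $d$, which is taken large. ``Whp'' means with probability tending to one.

\subsection{The tilted measure}

Equation (\ref{lam}) says that $\sum_\omega(1+x^\omega)\artanh x^\omega=0$. The convex function $(1+y)\artanh y$ lies above its tangent $y$, so $\sum x^\omega\le0$. Also $\max x^\omega\ge0$. Hence $1/\max R^\omega\le\lambda\le1$ and $\|x\|_\infty\le1-\delta/2$.

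Next, $\lambda$ minimizes $\sum\iota(\lambda R^\omega-1)$, we have $y^2/2\le\iota(y)\le y^2$, and $\min_t|tR-\one|^2=L^2/\overline{R^2}$. Therefore
\begin{equation}\label{sizes}
L^2/2\le L^2/\overline{R^2}\le|x|^2\le2I\le2\sum_\omega\iota(R^\omega-1)\le2L^2 .
\end{equation}
So $L,|x|,|\theta|$ and $s$ are comparable, and at most $C\sqrt d$.

Let $P$ be the uniform law of $k$. Let $Q$ be the product law on the cube with mean $x$, let $\Sigma$ be its covariance, and write $|v|_\Sigma=|\Sigma^{1/2}v|$. Put
\[
\xi=k-x,\qquad T=T(k)=\theta\cdot\xi,\qquad q=e^{-I}/s,\qquad\mu=P/q=s\,e^{-T}Q .
\]
The last equality holds because $dQ/dP=\prod(1+x^\omega k^\omega)=e^{I+T}$. For $w\in\RR^d$ let $Z_w=\E_Qe^{w\cdot\xi}$ and $Q_w=e^{w\cdot\xi}Q/Z_w$. This is the product law with mean $\tanh(\theta+w)$.

Comparing second and fourth moments gives $\E_Q(w\cdot\xi)_+\ge c|w|$. With $e^y\ge1+y+y_+^2/2$ and Hoeffding's lemma, this yields
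\begin{equation}\label{Zw}
1+c|w|^2\le Z_w\le e^{|w|^2/2}.
\end{equation}

Let $U=R^\perp$ and $U_0=U\cap x^\perp=\{\one,R\}^\perp$, and let $\Pi$ be the orthogonal projection onto $U_0$. Then $\theta\in U$, and $u\cdot(\one+k)=u\cdot\xi$ for $u\in U$. Thus
\begin{equation}\label{two}
\alpha_c=2\min_{u\in U}\E(g+u\cdot\xi)_+^2=\min_{u\in U}\E\big(|g+u\cdot k|-u\cdot x\big)_+^2 .
\end{equation}
Indeed, the two objectives agree by symmetry when $u\cdot x\ge0$. When $u\cdot x<0$ both exceed $1$, their value at $u=0$.

For $A\ge1$ define
\[
\B_A=\{t\theta+w:\ A^{-1}\le t\le A,\ |w|\le A\},\qquad\Phi(u)=\int(1+u\cdot\xi)_+^2\,d\mu .
\]

\begin{lemma}\label{L1}
\begin{enumerate}
\item[(a)] For all $w$ and $y$, $\ s\,\E_Q[e^{w\cdot\xi};\,y\le T\le y+1]\le Ce^{|w|^2}$.
\item[(b)] For $u\in\B_A$, $0\le r\le A$, $1\le m\le4$ and $K\ge0$,
\[
\int_{|T|\ge K}\E_g(1+rg+u\cdot\xi)_+^m\,d\mu\le C_Ae^{-K/2}.
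\]
\item[(c)] $\inf\Phi\ge c$, and for each $M$ there is an $A$ with $\{\Phi\le M\}\subset\B_A$.
\item[(d)] $cq\le\alpha_c\le Cq$. A minimizer $u_*$ in (\ref{two}) lies in $\B_A$ for a fixed $A$, and $u_*\cdot x\ge c$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Under $Q_w$, $T$ is a sum of uniformly bounded independent terms. Keeping the coordinates with $|w^\omega|\le1$ shows that its variance is at least $cs^2-C|w|^2$. By the Berry--Esseen theorem, $Q_w(y\le T\le y+1)\le C(1+|w|)/s$; this is trivial when $|w|\ge c's$. Now use (\ref{Zw}).

(b) Bound $(1+y)_+^m$ by $C_Ae^{y/(2A)}$ where $T\ge0$, and by $C_Ae^{2Ay}$ where $T<0$. By (a), the slab $j\le T\le j+1$ contributes at most $C_Ae^{-|j|/2}$. Sum over $j$.

(c) Suppose first that $s$ is bounded. By Cauchy--Schwarz,
\[
\max(1,c|u|)^2\le\big(\E_Q(1+u\cdot\xi)_+\big)^2\le q\,\Phi(u)\prod_\omega\big(1+(x^\omega)^2\big)\le C\Phi(u).
\]
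Since $|\theta|$ is bounded, this proves (c).

Now let $s\to\infty$, and put
\[
D_A=\{t(\theta+w):\ A^{-1}\le t\le A,\ |w|\le A,\ w\cdot\Sigma\theta=0\}\subset\B_{A^2}.
\]
For $u=t(\theta+w)\in D_A$ let $Y=(\theta+w)\cdot\xi$, so that
\begin{equation}\label{retilt}
\mu=sZ_we^{-Y}Q_w .
\end{equation}
Under $Q_w$ the mean of $Y$ is $(\theta+w)\cdot(\tanh(\theta+w)-\tanh\theta)=\theta\cdot\Sigma w+O(A^2)=O(A^2)$. Its standard deviation is $s+O(A)$, because $y/\cosh y$ is Lipschitz. The third absolute central moments of its terms sum to at most $Cs^2+CA^3$.

By Berry--Esseen there is thus an $\ell_0$, depending only on $\delta$, with $sQ_w(y\le Y\le y+\ell_0)\ge1$ for $|y|\le A$ and $d$ large. Hence $\mu(Y\ge y)\ge cZ_we^{-y}$, with $c$ independent of $A$. Taking $y=1$ and $y=-1/(2t)$ gives
\[
\Phi(u)\ge c(1+|w|^2)\max\{(1+t)^2,e^{1/(2t)}\}.
\]
So $\Phi\ge c$ on $D_A$, and $\Phi\ge cA^2$ on its boundary. The interior point $\theta$ has $\Phi(\theta)\le C$ by (b). Since $\Phi$ is convex, $\{\Phi\le M\}\subset D_A$ for large $A$.

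(d) We have $\E_g(g+y)_+^2\ge c(1+y)_+^2$. Together with (c), and with (b) at $u=\theta$, this gives the bounds on $\alpha_c$ and shows that $\Phi(u_*)\le C$. So $u_*\in\B_A$, and $u_*\in D_A$ if $s\to\infty$.

The triangle inequality in $L^2$ gives
\begin{equation}\label{tri}
\sqrt{\alpha_c}\ge\sqrt{1+|u_*|^2}-u_*\cdot x ,
\end{equation}
so it remains to show that $\alpha_c\le1-c$. If $s\to\infty$, then $\alpha_c\le Cq\to0$. If $s$ is bounded, take $u=t\theta$ in (\ref{two}) and drop the positive part. This gives $\alpha_c\le1-2t\sqrt{2/\pi}\,\theta\cdot x+Ct^2$. Since $\theta\cdot x\ge|x|^2\ge c$, a small fixed $t$ suffices.
\end{proof}

\subsection{Marginal traders and their Gaussian counterparts}

From now on $N$ is of order $d/q$. Replacing $k_i$ by $-k_i$ does not change the market. We therefore orient each $k_i$ so that $|T(k_i)|\le|T(-k_i)|$, with a fixed rule for ties. The oriented signals are independent, and their common law is at most $2P$.

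Fix a large $K$, and call trader $i$ \emph{marginal} if $|T(k_i)|\le K$. This has probability $\pi_K$ between $P(|T|\le K)$ and twice that value. Lemma \ref{L1}(a) gives $\pi_K\le C_Kq$. Parts (b) and (c) at $u=\theta$ give $\pi_K\ge c_Kq$. So whp the number $n$ of marginal traders is within $d^{2/3}$ of $N\pi_K$, which is of order $d$.

We condition on such a set of marginal traders and number them $1,\dots,n$. Their signals are independent with law $\phi Q$, where $\phi\le C_Ks\,1_{|T|\le K}$. By Lemma \ref{L1}(a),
\begin{equation}\label{marg}
\E_Q\phi^2\le C_K\sqrt d,\qquad\E_{\phi Q}\,e^{w\cdot\xi}\le C_Ke^{|w|^2}.
\end{equation}

The next lemma shows that a density of this size can affect only a few directions. Here $\Cov(X,Y)=\E XY-\E X\,\E Y$.

\begin{lemma}\label{L2}
Let $v_1,\dots,v_m$ be orthogonal, with norms at most $B$, where $B\ge1$. For any complex function $\chi$ on the cube,
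\[
\sum_j|\Cov_Q(\chi,e^{iv_j\cdot\xi})|^2\le8B^4\,\E_Q|\chi|^2 .
\]
\end{lemma}

\begin{proof}
Let $H=\sum_jc_je^{iv_j\cdot\xi}$ with $\sum|c_j|^2=1$. Flipping $k^\omega$ changes $H$ by at most
\[
2\Big|\sum_jc_je^{iv_j\cdot\xi}v_j^\omega\Big|+2\sum_j|c_j|(v_j^\omega)^2=:2a_\omega+2b_\omega .
\]
Orthogonality gives $\sum_\omega a_\omega^2\le B^2$ and $\sum_j(v_j^\omega)^2\le B^2$. Hence $b_\omega^2\le B^2\sum_j|c_j|^2(v_j^\omega)^2$, and $\sum_\omega b_\omega^2\le B^4$. By the Efron--Stein inequality, $\E_Q|H-\E_QH|^2\le8B^4$. Apply Cauchy--Schwarz to $\Cov_Q(\chi,H)$ and optimize over the $c_j$.
\end{proof}

Let $\eta=1/\log d$. Let $G_1,\dots,G_n$ be $N(0,\Sigma)$ vectors, independent of each other and of the signals.

\begin{lemma}\label{L3}
Fix $A$ and $K$. For each $u_0\in\B_A$ there is a deterministic subspace $V(u_0)\subset U_0$, of codimension at most $d^{3/4}$ in $\RR^d$, with the following properties. Put $h_i=u_0\cdot\xi_i$ and
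\[
S(u_0)=\{v\in U_0:\ |v|\le A,\ \|v\|_\infty\le\eta,\ \dist(v,V(u_0))\le2\eta\}.
\]
\begin{enumerate}
\item[(a)] For fixed $m$ and $v_1,\dots,v_m\in S(u_0)$, the laws of $(h_1,(v_j\cdot\xi_1)_{j\le m})$ and $(h_1,(v_j\cdot G_1)_{j\le m})$ are at bounded-Lipschitz distance $o(1)$.
\item[(b)] If $S\subset S(u_0)$ is compact and nonempty, and $f\ge0$ is $1$-Lipschitz with $f(0)\le K$, then
\[
\E\min_{v\in S}\sum_{i\le n}f(h_i+v\cdot\xi_i)^2=\E\min_{v\in S}\sum_{i\le n}f(h_i+v\cdot G_i)^2+o(d).
\]
\end{enumerate}
The errors are uniform in $u_0$, the $v_j$, $S$ and $f$.
\end{lemma}

\begin{proof}
Let $B=\log d$. For each $a\in B^{-1}\mathbb Z\cap[-B,B]$ choose a maximal orthogonal family of vectors $v$ with $|v|\le B$ and
\[
|\Cov_Q(\phi e^{iau_0\cdot\xi},e^{iv\cdot\xi})|>1/B .
\]
By Lemma \ref{L2} and (\ref{marg}), these families have at most $CB^8\sqrt d$ members in total. Let $V(u_0)$ consist of the vectors of $U_0$ orthogonal to all of them.

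(a) By maximality, for $a$ in the grid and $v\in V(u_0)$ with $|v|\le B$,
\[
|\E e^{iah_1+iv\cdot\xi_1}-\E e^{iah_1}\,\E_Qe^{iv\cdot\xi}|\le1/B .
\]
By (\ref{marg}) and $|T|\le K$, both $h_1$ and the unit projections of $\xi_1$ are uniformly subgaussian. So the left side is $o(1)$ for all bounded $a$ and all bounded $v$ within $o(1)$ of $V(u_0)$. If also $\|v\|_\infty\to0$, then $\E_Qe^{iv\cdot\xi}=e^{-|v|_\Sigma^2/2}+o(1)$. This applies to every fixed linear combination of $v_1,\dots,v_m$. Tightness and L\'evy's continuity theorem give (a).

(b) The square root of either sum is Lipschitz in $v$, with constant the operator norm of the matrix with rows $\xi_i$, respectively $G_i$. These rows are independent and subgaussian, so the squared norm has expectation $O(d)$. Replacing $S$ by a $\zeta$-net of size at most $(3A/\zeta)^d$ thus changes each side by $O(\zeta d)$. Replacing the minimum over the net by the free energy $-\beta^{-1}\log\sum_v\exp(-\beta\sum_if^2)$ costs at most $\beta^{-1}d\log(3A/\zeta)$.

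Fix $\zeta$ and $\beta$, and replace $(h_i,\xi_i)$ by $(h_i,G_i)$ one trader at a time. Given the other traders, trader $i$ contributes $-\beta^{-1}\log X$ to the free energy. Here $X=\langle e^{-\beta f^2}\rangle\in(0,1]$, and $\langle\cdot\rangle$ is the Gibbs average over $v$ defined by the other traders.

Each moment $\E X^m$ is a Gibbs average over $v_1,\dots,v_m$ of the expectation of a bounded Lipschitz function. By (a), it changes by $o(1)$ in the replacement. Moreover $0\le-\log X\le\beta\langle f^2\rangle$ has bounded second moment before and after. Approximating $\log\max(X,\tau)$ uniformly by polynomials, and then letting $\tau\to0$, shows that $\E\log X$ changes by $o(1)$ uniformly. The total change is $o(d)$. Finally let $\beta\to\infty$ and then $\zeta\to0$.
\end{proof}

We use Gordon's inequality in the form of \cite[Theorem 3]{TOH}. Let $G$ be the matrix with rows $G_i$, and let $\mathbf g\in\RR^n$ and $\mathbf g'\in\RR^d$ be independent standard Gaussian vectors. For continuous $\varphi$, and $v,y,a$ ranging over compact sets, put
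\begin{align*}
\mathcal P&=\min_{v,y}\max_a\{a\cdot Gv+\varphi(y,a)\},\\
\mathcal A&=\min_{v,y}\max_a\{|v|_\Sigma\,a\cdot\mathbf g+|a|\,\mathbf g'\cdot\Sigma^{1/2}v+\varphi(y,a)\}.
\end{align*}
Then
\begin{equation}\label{G1}
\mathrm{Prob}(\mathcal P<t)\le2\,\mathrm{Prob}(\mathcal A\le t).
\end{equation}
If the sets are convex and $\varphi$ is convex-concave, then also
\begin{equation}\label{G2}
\mathrm{Prob}(\mathcal P>t)\le2\,\mathrm{Prob}(\mathcal A\ge t).
\end{equation}
The extra variable $y$ is accommodated by appending $\zeta y$ to $\Sigma^{1/2}v$ and letting $\zeta\to0$. We apply these inequalities conditionally on the $h_i$.

\subsection{The case of $\alpha<\alpha_c$}\label{eff}

Let $N=\lceil(1+\eps)d/\alpha_c\rceil$. We show that $R\in\C_N$ whp. Define
\[
F(u)=\sum_{i\le N}(1+|u\cdot k_i|-u\cdot x)_+^2,\qquad\Psi(u,r)=\frac Nd\,\E(1+|u\cdot k+rg|-u\cdot x)_+^2 .
\]
By Lemma \ref{L1}(d), $c\Phi(u)\le\Psi(u,0)\le C\Phi(u)$. By (\ref{two}), applied to $u/r$,
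\begin{equation}\label{key}
\Psi(u,r)\ge(1+\eps)r^2\qquad(u\in U).
\end{equation}

The next bound has the form of the Gaussian bounds in \cite{ZDKS}. The decomposition in its proof is a version of the weak regularity argument of \cite{FK}.

\begin{lemma}\label{L4}
Let $c_\eps=1-(1+\eps)^{-1/2}$ and fix $A$. Whp, for all $u\in\B_A\cap U$,
\[
\sqrt{F(u)/d}\ge c_\eps\sqrt{\Psi(u,0)}-1 .
\]
\end{lemma}

\begin{proof}
\emph{Truncation.} With $b=u\cdot x$ let $f_b(y)=\min\{K,(1+|y+b|-b)_+\}$, and put
\[
\hat F(u)=\sum_{i\le n}f_b(u\cdot\xi_i)^2\le F(u),\qquad\hat\Psi(u,r)=\frac{N\pi_K}d\,\E f_b(u\cdot\xi_1+rg)^2 .
\]
A non-marginal trader has $|T(\pm k_i)|>K$ for both signs. Lemma \ref{L1}(b), with $m=2$ and $m=4$, thus gives $0\le\Psi-\hat\Psi\le C_A(e^{-K/2}+K^{-2})$ for $u\in\B_{3A}$ and $r\le3A$. Fix $K$ so that this is at most $1/16$. We use Lemma \ref{L3} with $3A$ in place of $A$.

\emph{Decomposition.} Let $e_0$ be a unit vector spanning $U\cap U_0^\perp$. Write $u=t\theta+t'e_0+v$ with $v\in U_0$ and $|t'e_0+v|\le A$. Rounding $t$ and $t'$ to multiples of $d^{-2}$ changes every $u\cdot(\pm k-x)$ by $O(1/d)$. This changes $\hat F/d$ and $\hat\Psi$ by $o(1)$, so we may assume it done. Start from $u_0=t\theta+t'e_0$.

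Let $\mathcal D(u_0)$ consist of a $\frac12$-net of the unit sphere of $U_0\cap V(u_0)^\perp$, together with the images under $\Pi$ of the $2d$ signed coordinate vectors. It has at most $5^{d^{3/4}}+2d$ elements. While some $\hat e\in\mathcal D(u_0)$ has $v\cdot\hat e>\eta$, replace $(u_0,v)$ by $(u_0+\eta\hat e,v-\eta\hat e)$.

Each step lowers $|v|^2$ by at least $\eta^2$. So there are at most $A^2/\eta^2$ steps, and $u_0$ stays in $\B_{3A}\cap U$. At the end
\[
u=u_0+v,\qquad v\in S(u_0),\qquad u_0\cdot x=u\cdot x,
\]
and $u_0$ belongs to a deterministic set of $e^{o(d)}$ points. Split each $S(u_0)$ into shells $S=\{r\le|v|_\Sigma\le r+\eta\}$ with $r\in\{0,\eta,2\eta,\dots\}$. There are $e^{o(d)}$ pairs $(u_0,S)$.

\emph{One pair.} The function $\Gamma(y)=(\sum_if_b(h_i+y_i)^2)^{1/2}$ is $1$-Lipschitz on $\RR^n$, so
\[
\Gamma(Gv)=\min_y\max_{|a|\le1}\{\Gamma(y)+a\cdot(Gv-y)\}.
\]
Apply (\ref{G1}) with $y$ in a ball whose radius then tends to infinity. For every radius,
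\[
\mathcal A\ge\min_{v\in S}\big\{\Gamma(|v|_\Sigma\,\mathbf g)-|v|_\Sigma|\mathbf g'|\big\}.
\]
By the law of large numbers, the right side is whp at least $\sqrt d\,(\hat\Psi(u_0,r)^{1/2}-r-o(1))$. Lemma \ref{L3}(b) now gives
\[
\E\min_{v\in S}\hat F(u_0+v)\ge d\,\big(\hat\Psi(u_0,r)^{1/2}-r\big)_+^2-o(d).
\]

\emph{All pairs.} One trader changes this minimum by at most $K^2$. By McDiarmid's inequality, it falls $\zeta d$ below its mean with probability at most $e^{-c\zeta^2d}$. A union bound shows that whp, for all $u$,
\[
\sqrt{F(u)/d}\ge\hat\Psi(u_0,r)^{1/2}-r-o(1).
\]
By (\ref{key}), $r\le(1+\eps)^{-1/2}\hat\Psi(u_0,r)^{1/2}+\frac14$. By Lemma \ref{L3}(a),
\[
\hat\Psi(u_0,r)=\hat\Psi(u,0)+o(1)\ge\Psi(u,0)-\tfrac1{16}-o(1).
\]
These three inequalities prove the lemma.
\end{proof}

Suppose that $R\notin\C_N$. By Farkas' lemma some $u'$ has $u'\cdot R>0$ and $u'\cdot(\one\pm k_i)\le0$ for all $i$; in particular $u'\cdot\one\le0$. Subtracting a positive multiple of $\one$, we obtain a nonzero $u'\in U$ with $u'\cdot(\pm k_i-x)\le0$ for all $i$. Hence
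\[
F(\theta+tu')\le F(\theta)\qquad\text{for all }t\ge0.
\]
Take $M$ large. By Lemma \ref{L1}(c), this ray contains a point with $\Phi=M$, and that point lies in $\B_A\cap U$ with $A$ depending only on $M$. On the event of Lemma \ref{L4} it follows that $F(\theta)\ge cMd$. But $\E F(\theta)\le Cd$. So $\limsup\mathrm{Prob}(R\notin\C_N)\le C/M$, and $M$ is arbitrary.

\subsection{The case of $\alpha>\alpha_c$}\label{ineff}

Let $N=\lfloor(1-\eps)d/\alpha_c\rfloor$. We show that $R\notin\C_N$ whp. We construct a pattern $u$ that nearly satisfies all constraints with a margin, and deduce exact separation from a restricted isometry estimate, as is done in \cite{MRSS,AVZ,KS}.

Since $N$ may be exponentially large, we need a version of Kashin's inequality \cite{Kashin} whose constant does not deteriorate with $N$. We obtain it by using weighted sparsity in the sense of \cite{RW}. Put
\[
W_i=1+|T(k_i)|,\qquad X_i=\Pi k_i=\Pi\xi_i .
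\]
The following lemma involves no conditioning, and its constant does not depend on $K$.

\begin{lemma}\label{L5}
Whp, every $\Delta\in\RR^N$ with $\sum_i\Delta_iX_i=0$ satisfies $\sum_iW_i|\Delta_i|\ge c\sqrt d\,|\Delta|$.
\end{lemma}

\begin{proof}
Let $\nu$ be the law of an oriented signal multiplied by $(N/d)e^{-2W}$. By Lemma \ref{L1}(a),
\begin{equation}\label{nu}
\int e^{w\cdot\xi}d\nu\le Ce^{|w|^2}.
\end{equation}
For a set $J$ of traders let $W(J)=\sum_{i\in J}W_i$, and let $X_J$ be the matrix with columns $X_i$, $i\in J$. For any $H\ge0$,
\begin{equation}\label{count}
\E\sum_{|J|=m}e^{-2W(J)}H(X_J)\le\frac{d^m}{m!}\int H\,d\nu^{m}.
\end{equation}

\emph{Upper bound.} For a unit vector $a\in\RR^m$, Gaussian linearization and (\ref{nu}) give
\[
\int e^{|\sum a_jX_j|^2/8}d\nu^m=\E\prod_j\int e^{a_j\mathbf g'\cdot X/2}d\nu\le C^m\E e^{|\mathbf g'|^2/4}=C^m2^{d/2}.
\]
Using a $\frac12$-net of size $5^m$ and (\ref{count}), we get $\E\sum_J\exp(\|X_J\|^2/32-2W(J))\le e^{Cd}$. By Markov's inequality, whp
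\begin{equation}\label{up}
\|X_J\|^2\le C_1(d+W(J))\qquad\text{for all }J.
\end{equation}

\emph{Lower bound.} We always have $|\xi|^2\ge2c_0d$, where $c_0=\delta^2/8$. The kernel of $\Pi$ has dimension at most two, so (\ref{nu}) gives $\nu(|X|^2<c_0d)\le Ce^{-cd}$. The expected number of traders with $W_i\le\sqrt d$ and $|X_i|^2<c_0d$ is thus at most $Cde^{2\sqrt d-cd}$, and whp there are none.

Let $\nu'$ be the restriction of $\nu$ to $|X|^2\ge c_0d$. For $t\ge0$, a vector $y$ and a scalar $a_j$, (\ref{nu}) gives
\[
\int e^{-t|y+a_jX|^2}d\nu'\le C\exp\big(-ta_j^2c_0d-(t-4t^2a_j^2)|y|^2\big).
\]
For a unit vector $a$, integrate one variable at a time, starting from $t=1/8$. The total decrease of $t$ is at most $1/16$, so
\[
\int e^{-|\sum a_jX_j|^2/8}d\nu'^m\le C^me^{-c_0d/16}.
\]
The set where $|\sum a_jX_j|^2\le c_0d/4$ therefore has measure at most $C^me^{-c_0d/32}$.

Call $J$ \emph{light} if $\sum_JW_i^2\le\zeta d$, where $\zeta<1$ is fixed. For light $J$, (\ref{up}) gives $\|X_J\|^2\le2C_1d$, so it suffices to test $a$ in a net of size $C^m$. By (\ref{count}), the expected number of failures is at most
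\[
e^{2\zeta d-c_0d/32}\sum_{m\le\zeta d}\frac{(Cd)^m}{m!}\le e^{2\zeta d-c_0d/32}(eC/\zeta)^{\zeta d}.
\]
This tends to zero for small $\zeta$. Hence whp
\begin{equation}\label{low}
|X_Ja|\ge c\sqrt d\,|a|\qquad\text{for all light $J$ and all }a.
\end{equation}

\emph{Conclusion.} Normalize $\sum W_i|\Delta_i|=1$ and let $J=\{i:|\Delta_i|>W_i/(\zeta d)\}$. Then $J$ is light, and $\sum_{i\notin J}\Delta_i^2\le1/(\zeta d)$.

For a unit vector $\hat e$ let $J'=\{i:|\hat e\cdot X_i|>\sqrt{2C_1}\,W_i\}$. By (\ref{up}), $\sum_{J'}(\hat e\cdot X_i)^2\le C_1d+\frac12\sum_{J'}(\hat e\cdot X_i)^2$, so this sum is at most $2C_1d$. Therefore
\[
\sum_{i\notin J}|\Delta_i||\hat e\cdot X_i|\le\sqrt{2C_1}+\frac1{\zeta d}\sum_{i\in J'}W_i|\hat e\cdot X_i|\le C.
\]
Thus $|\sum_J\Delta_iX_i|=|\sum_{i\notin J}\Delta_iX_i|\le C$, and (\ref{low}) gives $\sum_J\Delta_i^2\le C/d$. So $|\Delta|^2\le C/d$.
\end{proof}

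Let $u_0=u_*$ and $b=u_*\cdot x\ge c$. Put $\kappa=K^{-2}$ and $\kappa'=\kappa(1+K)$. By (\ref{two}) and Lemma \ref{L1}(b) with $m=1$, for large $K$ we have $\kappa'<b$ and
\begin{equation}\label{room}
\frac Nd\,\E(|g+u_*\cdot k|-b+\kappa')_+^2\le1-\eps+C\kappa'\le1-\eps/2 .
\end{equation}
Take
\[
f(y)=(|y+b|-b+\kappa')_+,\qquad S=\{v\in V(u_*):|v|_\Sigma\le1,\ \|v\|_\infty\le\eta\}.
\]
Then $S\subset S(u_*)$, after enlarging $A$ by an amount independent of $K$.

\emph{The marginal traders.} We have $\sum_{i\le n}f(h_i+y_i)^2=\dist(y,\mathcal Y)^2$, where $\mathcal Y$ is the box $\{y:|y_i+h_i+b|\le b-\kappa'\text{ for all }i\}$. Also
\[
\dist(Gv,\mathcal Y)=\max_{|a|\le1}\{a\cdot Gv+\varphi(a)\},\qquad\varphi(a)=-\max_{y\in\mathcal Y}a\cdot y,
\]
and $\varphi$ is concave and positively homogeneous.

Let $\mathbf g''$ be the projection of $\mathbf g'$ onto $\Sigma^{1/2}V(u_*)$. In $\mathcal A$ choose $v=-\Sigma^{-1/2}\mathbf g''/|\mathbf g''|$. This lies in $S$ whp, since $|\mathbf g''|^2\simeq d$ and the coordinates of $\mathbf g''$ are Gaussian with variance at most one. It gives
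\[
\mathcal A\le(\dist(\mathbf g,\mathcal Y)-|\mathbf g''|)_+ ,
\]
which is zero whp, by (\ref{room}) and the law of large numbers.

By (\ref{G2}), $\min_S\dist(Gv,\mathcal Y)^2\le1$ whp. This minimum is at most its value at $v=0$, whose second moment is $O(d^2)$, so its expectation is $o(d)$. By Lemma \ref{L3}(b) we can choose $v\in S$, depending only on the marginal traders, so that whp
\[
\sum_{i\le n}f(h_i+v\cdot\xi_i)^2=o(d).
\]
Set $v=0$ if the number of marginal traders is atypical.

\emph{All traders.} Let $u=u_*+v\in\B_{2A}\cap U$, so that $u\cdot x=b$. For $i\le N$ put
\[
y_i=(|u\cdot k_i|-b+\kappa W_i)_+ .
\]
Marginal traders have $\kappa W_i\le\kappa'$, so they contribute $o(d)$ to $|y|^2$ whp.

Given the set of marginal traders, the other signals are independent of $u$. By our orientation, $W_i\le1+|T(\pm k_i)|$ for both signs. So $y_i$ is at most the largest of the four numbers
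\[
\big(1+(u\pm\kappa\theta)\cdot(\pm k_i-x)\big)_+ ,
\]
and $u\pm\kappa\theta\in\B_{4A}$ for large $K$. Average over these signals and over the set of marginal traders. By Lemma \ref{L1}(b), the non-marginal traders contribute at most $Ce^{-K/2}d$ to $\E|y|^2$, with $C$ independent of $K$.

\emph{Exact separation.} Suppose that $R\in\C_N$. Then $R=a\one+\sum\Delta_ik_i$ with $a\ge\sum|\Delta_i|$, and $\Delta\ne0$ because $R$ is not constant. Projecting gives $\sum\Delta_iX_i=0$. Since $u\cdot R=0$ and $u\cdot\one=-b<0$,
\begin{equation}\label{sep}
0=\sum_i\Delta_i\,u\cdot k_i-ab\le\sum_i|\Delta_i|(|u\cdot k_i|-b)\le|\Delta||y|-\kappa\sum_iW_i|\Delta_i| .
\end{equation}
On the event of Lemma \ref{L5} this forces $|y|^2\ge c\kappa^2d$. By Markov's inequality,
\[
\limsup\mathrm{Prob}(R\in\C_N)\le CK^4e^{-K/2}.
\]
Letting $K\to\infty$ completes the proof of Theorem \ref{T1} when $L$ is bounded away from zero.

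\subsection{The case of $L\to0$}\label{small}

Inequalities (\ref{tri}) and (\ref{sizes}) hold for all admissible $R$. With $u_*\cdot x\le|u_*||x|$ they give $1\ge\alpha_c\ge1-|x|^2\ge1-2L^2$. So we must show that $N^*\simeq d$ when $L\to0$.

Fix a small $\ell>0$. The admissible vector $R'=\one+(\ell/L)(R-\one)$ has total fluctuation $\ell$, and $R$ is a convex combination of $R'$ and $\one\in\C_N$. By the case already proved, whp $N^*(R)\le N^*(R')\le(1+\ell)d/(1-2\ell^2)$.

Conversely, if $R\in\C_N$, then some $k_i$ lies in the span of $\one,R,k_1,\dots,k_{i-1}$. A subspace of dimension $m$ contains at most $2^m$ vertices of the cube. So this has probability at most $N2^{N+1-d}$, which vanishes for $N\le(1-\eps)d$. Theorem \ref{T1} is proved.

\subsection{Evaluation of $\alpha_c$}

\begin{proof}[Proof of Theorem \ref{T2}]
Part (a) follows from Lemma \ref{L1}(d), Section \ref{small} and (\ref{sizes}).

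(b) Here $\lambda\to1$ and $\|x\|_\infty\to0$. Also $|x|\to L_0$ by (\ref{sizes}), since $\iota(y)\simeq y^2/2$ as $y\to0$. The minimizer $u_*$ is bounded.

Let $u'$ be $u_*$ with its coordinates of modulus above $\|x\|_\infty^{1/2}$ set to zero, and let $\rho=|u'|$. Then $|(u_*-u')\cdot x|\le\|x\|_\infty^{1/2}|u_*|^2\to0$. Jensen's inequality in the deleted coordinates and the central limit theorem in the others give
\[
\alpha_c\ge2\,\E\big(\sqrt{1+\rho^2}\,g-\rho L_0\big)_+^2-o(1)=(1+\rho^2)\,\psi\Big(\frac{\rho L_0}{\sqrt{1+\rho^2}}\Big)-o(1).
\]
For each fixed $\rho$, the choice $u=\rho\theta/|\theta|$ attains this value in the limit. Substitute $\tau=\rho L_0/\sqrt{1+\rho^2}$.

(c) We know that $u_*\in D_A$. For any $u=t(\theta+w)\in D_A$, (\ref{retilt}) gives
\[
\E(g+u\cdot\xi)_+^2=qZ_w\,s\,\E_{Q_w}H_t(Y),\qquad H_t(y)=e^{-y}\E(g+ty)_+^2 .
\]
The characteristic function of $Y$ under $Q_w$ satisfies
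\[
|\chi(\zeta)|\le\exp\Big(-c\sum_\omega\sin^2\big(\zeta(\theta^\omega+w^\omega)\big)\Big).
\]
For $|\zeta|$ below a small constant $a$, this is at most $e^{-c's^2\zeta^2}$. For $a\le|\zeta|\le b$, with $b$ fixed, the sum is at least $\frac12\sum\sin^2(\zeta\theta^\omega)-b^2A^2$, so $|\chi(\zeta)|=o(1/s)$ by (\ref{NL}). The moment estimates after (\ref{retilt}) give $\chi(\zeta/s)\to e^{-\zeta^2/2}$. By Fourier inversion and dominated convergence,
\begin{equation}\label{llt}
s\,\E_{Q_w}H(Y)\to\frac1{\sqrt{2\pi}}\int H(y)\,dy
\end{equation}
for every continuous integrable $H$ whose Fourier transform has compact support.

Apply this to $H_0(y)e^{i\zeta y}$, where $H_0>0$ is one such function. L\'evy's theorem then shows that $s$ times the law of $Y$ converges vaguely to $dy/\sqrt{2\pi}$. By Berry--Esseen, these measures give bounded mass to unit intervals. So (\ref{llt}) holds for every almost everywhere continuous $H$ bounded by $Ce^{-|y|/2}$. The sequence $w$ was arbitrary and the $H_t$ are equicontinuous, so the convergence for $H_t$ is uniform on $D_A$.

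Now $\int H_t=2t^2\E e^{g/t}=2t^2e^{1/(2t^2)}$. Its minimum is $e$, attained at $t^2=1/2$. Also $Z_w\ge1$, with equality at $w=0$, and $\theta/\sqrt2\in U$. Hence
\[
\alpha_c\simeq\frac{2e\,q}{\sqrt{2\pi}} .
\]
Taking $w=0$ and $H(y)=e^{-y}1_{y\ge0}$ gives $P(T\ge0)\simeq q/\sqrt{2\pi}$. With Theorem \ref{T1}, this proves (\ref{main}).

It remains to check the two sufficient conditions for (\ref{NL}). Under the first, $\|\theta\|_\infty\to0$, so the sum in (\ref{NL}) is at least $ca^2s^2$. Under the second, pass to a subsequence along which $\lambda$ converges. The empirical law of the $\theta^\omega$ then has a limit without atoms. So $d^{-1}\sum\sin^2(t\theta^\omega)$ converges uniformly on $[a,b]$ to a positive continuous function.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Take $U=\RR^d$ and $U_0=x^\perp$, and define $\alpha_c$ by (\ref{two}). Lemmas \ref{L1}--\ref{L5} and the evaluation in (c) use only the bounds on $x$, the fact that $\theta\in U$, and the fact that $U_0=U\cap x^\perp$ has codimension at most two. They therefore still hold.

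The market entered in two further places. At the end of Section \ref{eff}, a hyperplane separating $x$ from the polytope directly gives a nonzero $u'$ with $u'\cdot(\pm k_i-x)\le0$. At the end of Section \ref{ineff}, a representation $x=\sum\Delta_ik_i$ with $\sum|\Delta_i|\le1$ gives $\Delta\ne0$, $\sum\Delta_iX_i=0$ and (\ref{sep}) with $a=1$.
\end{proof}

\end{document}
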